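\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Landscape controlled mass threshold for ionic diffusion in an amorphous matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In simulated sodium silicate the ions slow down once the masses of the matrix atoms are multiplied by a factor $\mu$ exceeding a threshold, an effect that has been attributed to a loss of resonance. We derive the dependence on $\mu$ for any number of interacting ions in an arbitrary smooth potential. With a Langevin thermostat, which may be weak, the low temperature diffusion constant equals $\exp[-E(s)/k_BT]$, with $s=\frac12k_BT\ln\mu$, up to powers of $T$ and uniformly in $\mu$. Here $E(s)$ is a percolation barrier in which moves of the matrix are charged an extra energy $s$. The same law governs the jumps between sites under Newton's equations. It yields a threshold $\mu_c=\exp(2s_c/k_BT)$, a criterion for its existence, and fractional mass exponents beyond it. None of these is determined by the vibrational spectra.
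\end{abstract}

\maketitle

Alkali ions travel over long distances in a silicate glass while the network around them only vibrates. These vibrations matter nevertheless, because the network has to open the doorways through which the ions pass~\cite{anderson}. Computer simulation offers a clean probe of this coupling: a change of the atomic masses alters the dynamics and leaves the equilibrium structure untouched.

Sunyer, Jund and Jullien~\cite{sunyer} multiplied the Si and O masses of Na$_2$O--4SiO$_2$ by a factor $\mu$. At 1900~K they found little effect up to $\mu\simeq30$, beyond which the sodium diffusion and its channels faded away. They noticed that the sodium frequency leaves the band of the matrix at a similar value of $\mu$, and proposed that diffusion needs a resonance. Kunow and Heuer~\cite{kunow} estimated the threshold from another ratio of vibrational and hopping time scales. Recent simulations of crystalline conductors show fractional power laws in the masses~\cite{hinuma,wang} and mass dependent activation energies~\cite{wang}. In harmonic transition state theory, by contrast, the masses enter only the prefactor~\cite{vineyard}. The closest theoretical work concerns overdamped reactions with one fast and one slow coordinate, where approximate and asymptotic treatments give fractional powers of the friction~\cite{sumi} and paths that avoid the saddle point~\cite{berez}.

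In this letter we obtain the Arrhenius exponent for all $\mu\ge1$, keeping the inertia of the atoms, the anharmonicity and all the interactions. We first bracket the diffusion constant, at any temperature, by a static quantity, with constants independent of $\mu$. We then evaluate this quantity at low temperature, and show that the same exponent appears without a thermostat. Finally we locate the threshold. It turns out to be thermally activated, and to be unrelated to the mass at which the resonance is lost.

We consider ions and matrix atoms in a periodic box of edge $\ell$, and set $k_B=1$. Let $q=(x,X)=(q_1,\dots,q_d)$ collect the coordinates $x$ of the ions and $X$ of the matrix, each multiplied by the square root of the natural mass. The energy $U(q)$ is any nonconstant smooth periodic function, normalized by $\min U=0$. Pair potentials are thus regularized at short distance, and a few matrix atoms may be pinned to prevent a rigid drift. Let $G$ and $\omega^2$ be the maxima of $|\nabla U|$ and of the operator norm of the Hessian. We put $\epsilon_i=1$ for the ions and $\epsilon_i=\mu^{-1/2}$ for the matrix. The equations of motion are
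\begin{equation}
\begin{split}
dq_i&=\epsilon_ip_i\,dt,\\
dp_i&=-\epsilon_i(U_i+\gamma_ip_i)\,dt+\sqrt{2\epsilon_i\gamma_iT}\,dW_i,
\end{split}
\label{motion}
\end{equation}
where the $W_i$ are independent Wiener processes. Subscripts on $U$, and on the functions $u$ and $z$ below, denote derivatives with respect to $q$. Brackets denote equilibrium averages, in which $q$ has the density $\rho=e^{-U/T}/Z$ and the $p_i$ are independent Gaussians of variance $T$.

For $\gamma_i=0$, Eq.~(\ref{motion}) is Newton's equation with the matrix masses multiplied by $\mu$. We treat that case later and first assume $0<\gamma_-\le\gamma_i\le\gamma_+$. The factor $\epsilon_i$ in the damping keeps the quality factor of the matrix vibrations fixed. The damping of the ions stands for collisions with the ions of the surrounding glass, which go on however heavy the matrix is. We follow an unwrapped Cartesian coordinate $z$ of one ion, with diffusion constant $D=\lim_{t\to\infty}\langle[z(t)-z(0)]^2\rangle/2t$.

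To state the main result, call a closed path in the periodic configuration space \emph{winding} if $z$ changes along it by a nonzero multiple of $\ell$. Call it a \emph{staircase} if it consists of finitely many segments parallel to the axes. Set $s=\frac12T\ln\mu$, and let $s_i=0$ for the ions and $s_i=s$ for the matrix, so that $\epsilon_i=e^{-s_i/T}$. The \emph{height} of a staircase is the largest value of $U+s_i$ along it, $i$ being the direction of the current segment. Define
\begin{equation}
E(s)=\inf\{\text{heights of winding staircases}\}.
\label{E}
\end{equation}
We write $f\lesssim g$ if $f\le CT^{-\alpha}g$ for all $T\le T_0$, with constants $C$, $\alpha$, $T_0$ \emph{independent of $\mu$}, and $f\asymp g$ if this holds both ways. We shall prove that
\begin{equation}
D(\mu)\asymp\exp\left[-\frac1T\,E\!\left(\frac T2\ln\mu\right)\right],\qquad 1\le\mu<\infty,
\label{main}
\end{equation}
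provided $\gamma_\pm\asymp1$. The damping may therefore vanish like any power of $T$, and may depend on $\mu$ within such bounds.

The first step holds at every temperature. Call \emph{site coordinate} any function $u(q)$ such that $u-z$ is bounded, measurable and periodic. An example is the position that the ion takes when the configuration is quenched. Minimizing over smooth site coordinates, put
\begin{equation}
F(\mu)=T\min_u\sum_i\epsilon_i\langle u_i^2\rangle .
\label{F}
\end{equation}
We claim that
\begin{equation}
\frac{F}{\gamma_++\Lambda^2/\gamma_-}\le D\le\frac{F}{\gamma_-},
\label{bracket}
\end{equation}
where
\begin{equation}
\Lambda^2=\min\left(G^2/T,\ \omega^2\mu^{1/4}\right).
\label{Lambda}
\end{equation}
The upper bound is the usual comparison with overdamped motion (see Ref.~\cite{hairer} for one dimension). The lower bound uses a trial function linear in the momenta, as in hypocoercivity theory~\cite{dms}. What has to be added is its uniformity in $\mu$.

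The generator of Eq.~(\ref{motion}) is $A+S$, with
\begin{align*}
A&=\sum_i\epsilon_i(p_i\partial_{q_i}-U_i\partial_{p_i}),\\
S&=\sum_i\epsilon_i\gamma_i(T\partial_{p_i}^2-p_i\partial_{p_i}).
\end{align*}
In equilibrium averages $A$ is antisymmetric and $S$ is symmetric. We write
\[
\|\phi\|^2=-\langle\phi S\phi\rangle=T\sum_i\epsilon_i\gamma_i\langle(\partial_{p_i}\phi)^2\rangle .
\]
Let $v=Az$ be the velocity. It is known that the equation $(A+S)\phi=-v$ has a smooth solution, periodic in $q$, which grows at most polynomially in $p$ together with its derivatives~\cite{talay}. Since $z+\phi$ is a martingale, It\^o's formula gives $D=\|\phi\|^2=\langle\phi v\rangle$. We split $\phi$ into parts $\phi_e$ and $\phi_o$, even and odd in $p$. Then $D=\|\phi_e\|^2+\|\phi_o\|^2$ and $A\phi_o+S\phi_e=0$.

Let $u$ be the minimizer of Eq.~(\ref{F}), which is smooth and solves the elliptic equation
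\begin{equation}
\sum_i\epsilon_i\,\partial_{q_i}(\rho u_i)=0 .
\label{euler}
\end{equation}
As $u-z$ does not depend on $p$, we have $\langle\phi_oA(u-z)\rangle=\langle(u-z)S\phi_e\rangle=0$. Integrating by parts in $p$ and using the Schwarz inequality,
\[
D=\langle\phi_oAu\rangle=T\sum_i\epsilon_i\langle u_i\,\partial_{p_i}\phi_o\rangle\le\sqrt{FD/\gamma_-}.
\]
This is the upper bound.

For the lower bound take $g=\sum_ip_iu_i$, so that $\|g\|^2\le\gamma_+F$. Equation~(\ref{euler}) gives $\langle gv\rangle=T\sum_i\epsilon_i\langle u_iz_i\rangle=F$ and
\[
Ag=\sum_{ij}\epsilon_i(p_ip_j-T\delta_{ij})u_{ij}.
\]
With $Y=T^2\sum_{ij}\epsilon_i\langle u_{ij}^2\rangle$, another integration by parts in $p$ yields
\[
\langle\phi_eAg\rangle=T\sum_{ij}\epsilon_i\langle u_{ij}p_j\partial_{p_i}\phi_e\rangle\le\sqrt{Y/\gamma_-}\,\|\phi_e\| .
\]
Now $F=\langle gv\rangle=\langle\phi_eAg\rangle-\langle gS\phi_o\rangle$, and $|\langle gS\phi_o\rangle|\le\|g\|\,\|\phi_o\|$. Hence
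\begin{equation}
F^2\le(\gamma_+F+Y/\gamma_-)\,D .
\label{FD}
\end{equation}
To bound $Y$, differentiate Eq.~(\ref{euler}) with respect to $q_j$, multiply by the periodic function $u_j$, integrate, and sum over $j$. This gives the first equality in
\begin{equation}
Y=T\sum_{ij}\epsilon_i\langle U_ju_iu_{ij}\rangle=-T\sum_{ij}\epsilon_i\langle u_iU_{ij}u_j\rangle .
\label{Y}
\end{equation}
The second follows on integrating Eq.~(\ref{euler}) against $\sum_jU_ju_j$. By the Schwarz inequality the first form gives $Y\le G\sqrt{FY/T}$, that is, $Y\le G^2F/T$. The second form gives $Y\le\omega^2\mu^{1/4}F$, because $\epsilon_i^2\le\epsilon_i$ and $1\le\mu^{1/2}\epsilon_i$. Inserting these bounds in Eq.~(\ref{FD}) proves Eq.~(\ref{bracket}).

This already limits the effect of the mass. By Eq.~(\ref{F}), $F$ does not increase with $\mu$, and $\mu^{1/2}F$ does not decrease. Setting $K(\mu)=\gamma_+/\gamma_-+\Lambda^2/\gamma_-^2$, we obtain for $\mu'\ge\mu\ge1$
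\begin{equation}
\frac1{K(\mu')}\sqrt{\frac{\mu}{\mu'}}\le\frac{D(\mu')}{D(\mu)}\le K(\mu).
\label{ratio}
\end{equation}
Since $K$ is bounded in $\mu$, the diffusion constant falls at most like $\mu^{-1/2}$, up to a fixed factor. The second entry of Eq.~(\ref{Lambda}) gives in addition $D(\mu)\ge c\,\mu^{-3/4}D(1)$ with $c=\gamma_-^2/(\gamma_+\gamma_-+\omega^2)$. This constant does not contain $T$, and involves the size of the system only through $\omega$. Thus $D$ neither vanishes above a threshold nor follows the law $\exp(-{\rm const}\sqrt\mu)$ of off-resonance energy transfer~\cite{landau}.

In order to evaluate $F$ we adapt the critical path idea of Ambegaokar, Halperin and Langer~\cite{ahl}. We cover the configuration space with a periodic mesh of $M\asymp1$ identical rectangular cells, with edges $a_i\asymp1$ and diameter at most $T/G$. Over one diameter $U$ changes by at most $T$, and $\rho$ by at most a factor $e$. Considering the cell that contains the minimum of $U$, we see that $Z\asymp1$. The centers of two cells adjacent along axis $i$ are joined by a link. Its height is defined as $s_i$ plus the larger of the two central values of $U$. Let $\Delta_iu$ be the change of $u$ when $q_i$ increases by $a_i$, and abbreviate $E=E(s)$. We establish two facts, both for $n=1$ and $n=2$. Every site coordinate obeys, with constants independent of $u$,
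\begin{equation}
\max_i\,\epsilon_i\langle|\Delta_iu|^n\rangle\gtrsim e^{-E/T},
\label{path}
\end{equation}
and there is a smooth site coordinate for which
\begin{equation}
\max_i\,\epsilon_i\langle|u_i|^n\rangle\lesssim e^{-E/T}.
\label{cut}
\end{equation}

For Eq.~(\ref{path}), take a winding staircase of height below $E+T$ and move each vertex to the center of its cell. The result is a winding path of links, all of height below $E+2T$. Windings add when a path is decomposed into simple cycles, so we can extract a winding cycle of at most $M$ links. Along this cycle, and along any translate of it, $u$ changes by at least $\ell$ in absolute value. Average over the translations within one cell. For some link, of direction $i$ say, the mean of $|\Delta_iu|$ over one of its cells is then at least $\ell/M$, and the mean of $|\Delta_iu|^n$ is at least $(\ell/M)^n$. In that cell $U+s_i\le E+3T$, so $\epsilon_i\rho\gtrsim e^{-E/T}$. Equation~(\ref{path}) follows.

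For Eq.~(\ref{cut}), keep only the links of height below $E-T$. No closed path of kept links is winding, since it would be a staircase of height below $E$. In each connected cluster choose a root cell and a spanning tree, and unwrap the tree. On its cells let $\bar u$ be the value of $z$ at the center of the root. Extend $\bar u$ to all space by requiring $\bar u-z$ to be periodic. Then $|\bar u-z|\lesssim1$, because a tree has at most $M$ cells. Moreover $\bar u$ takes equal values across every kept link, because no cycle is winding.

Let $u$ be the convolution of $\bar u$ with a fixed smooth normalized bump, rescaled to fit in one cell. Then $|u_i|\lesssim1$. The derivative $u_i$ vanishes except within one diameter of both ends of a discarded link of direction $i$. There $U+s_i\ge E-2T$, so $\epsilon_i\rho\lesssim e^{-E/T}$. This proves Eq.~(\ref{cut}).

For smooth $u$, integration along a link gives $\langle|\Delta_iu|^2\rangle\le e\,a_i^2\langle u_i^2\rangle$. The two facts with $n=2$ therefore show that $F\asymp e^{-E/T}$. Together with Eq.~(\ref{bracket}) and $\Lambda^2\le G^2/T$, this completes the proof of Eq.~(\ref{main}).

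One may wonder whether $E(s)$ is a product of the thermostat. We therefore set all $\gamma_i=0$ and draw the initial conditions from equilibrium. A finite Newtonian system need not have a diffusion constant, but its jumps can be measured by
\[
R_u(t)=\langle|u(q(t))-u(q(0))|\rangle .
\]
When $u$ labels sites, this is the probability of a change of site times the mean distance covered. Minimizing over $u$ removes the rattling and the local exchanges that can be absorbed into the definition of a site. We claim that, for any fixed $\tau>0$ and uniformly in $\mu$,
\begin{equation}
\inf_u\frac1\tau\int_\tau^{2\tau}R_u(t)\,dt\asymp e^{-E(s)/T}.
\label{newton}
\end{equation}
The upper bound is a flux estimate, as in variational transition state theory~\cite{keck}. For the function of Eq.~(\ref{cut}), stationarity gives at all times
\[
R_u(t)\le t\sqrt T\sum_i\epsilon_i\langle|u_i|\rangle\lesssim t\,e^{-E/T}.
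\]

For the lower bound we use the variables $y_i=q_i/\epsilon_i$, which obey $\dot y=p$ and $\dot p=-\nabla_yU$. As $\epsilon_i\le1$, the bounds $G$ and $\omega^2$ remain valid in these variables. Put $t_0=\sqrt T/G$ and $r=T/G$, and take $T$ so small that $\omega t_0\le1$ and $t_0\le\tau/2$. The equation of motion and its linearization give
\begin{gather*}
|y(t_0)-y(0)-t_0p(0)|\le r/2,\\
\left\|\frac{\partial y(t_0)}{\partial p(0)}-t_0\mathbb I\right\|\le\frac{\sinh\omega t_0}{\omega}-t_0\le\frac{t_0}2 .
\end{gather*}
The map $p(0)\mapsto y(t_0)$ is thus a bijection, with Jacobian at most $(3t_0/2)^d$. Every displacement $w$ with $|w|\le2r$ is reached from a momentum $|p(0)|\le\frac52\sqrt T$. Its probability density is therefore at least $c_dr^{-d}$, where $c_d>0$ depends only on $d$. Writing $\Theta(w)=\langle|u(y+w)-u(y)|\rangle$, we get
\[
R_u(t_0)\ge c_dr^{-d}\int_{|w|\le2r}\Theta(w)\,dw .
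\]
For $|h|\le r$, the triangle inequality and the bound on the variation of $\rho$ give $\Theta(h)\le\Theta(w)+e\,\Theta(w-h)$. Averaging over $|w|\le r$, we find $\Theta(h)\lesssim R_u(t_0)$.

A link of direction $i$ can be cut into at most $2/\epsilon_i$ steps whose length in $y$ is at most $r$, and $\rho$ varies by at most a factor $e$ along the whole link. Hence $\epsilon_i\langle|\Delta_iu|\rangle\lesssim R_u(t_0)$. Equation~(\ref{path}) with $n=1$ now gives $R_u(t_0)\gtrsim e^{-E/T}$ for every $u$. Later recrossings cannot erase this displacement, since stationarity implies $R_u(t_0)\le R_u(t)+R_u(t+t_0)$. Integrating from $t=\tau$ to $2\tau-t_0$ shows that the time average in Eq.~(\ref{newton}) is at least $R_u(t_0)/4$. This proves the claim.

We can now read the threshold from $E(s)$. By Eq.~(\ref{E}),
\begin{equation}
0\le E(s')-E(s)\le s'-s\qquad(s'\ge s).
\label{lip}
\end{equation}
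Any continuous path can be approximated by staircases, so $E_0=E(0)$ is the ordinary barrier with a freely relaxing matrix. Let $E_\infty$ be the infimum in Eq.~(\ref{E}) over paths of constant $X$. It is the barrier in the most favorable frozen matrix, including the energy needed to prepare that matrix. A staircase that moves the matrix has height at least $s$, so $E(s)=E_\infty$ for $s\ge E_\infty$. Whenever freezing raises the barrier, $E_\infty>E_0$, we may define
\begin{equation}
s_c=\max\{s:E(s)=E_0\},\qquad\mu_c=e^{2s_c/T}.
\label{muc}
\end{equation}
By Eq.~(\ref{main}), $D(\mu)\asymp D(1)$ for all $\mu\le\mu_c$, whereas $D(\mu)/D(1)$ is exponentially small in $1/T$ for any fixed $s>s_c$. Between two fixed values $s$ and $s'$, the slope of $\ln D$ against $\ln\mu$ tends, as $T\to0$, to
\[
-\frac{E(s')-E(s)}{2(s'-s)}\in\left[-\tfrac12,0\right].
\]

Whether there is a plateau, $s_c>0$, is decided locally. Suppose that the stationary points at the level $E_0$ are nondegenerate saddles with one unstable direction, and let $U_{xx}$ be the ionic block of the Hessian. Then:

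(a) if $U_{xx}$ has a negative eigenvalue at each of these saddles, $s_c>0$;

(b) if $U_{xx}$ is positive definite at each of them, $E(s)=E_0+s$ for small $s$, so that $D\asymp\mu^{-1/2}e^{-E_0/T}$ from the outset.

\noindent The sign of the frozen curvature plays a similar role in the theory of solvent caging~\cite{zwan} and of anisotropic friction~\cite{berez}.

To prove (a), recall that for small $\eta>0$ the set $U\le E_0+\eta$ can be deformed onto the union of the set $U\le E_0-\eta$ and one short arc through each saddle, joining its two valleys~\cite{milnor}. This union therefore contains a winding path. A short segment through the saddle, along an unstable direction of $U_{xx}$, joins the same two valleys. It moves only ions and has $U\le E_0$. For small $\eta$ its ends reach the level $E_0-\eta$, so it can replace the arc without changing the winding. The matrix then moves only where $U\le E_0-\eta$. Approximating by staircases gives $E(s)=E_0$ for $s\le\eta$.

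To prove (b), surround each saddle by a product $V\times V'$ of small open balls in $x$ and $X$. We choose $V$, then $V'$ and $\eta>0$, so that $U$ is convex in $x$ in this product and exceeds $E_0+\eta$ on $\partial V\times V'$. Outside these neighborhoods there is no stationary point at the level $E_0$. By compactness, after reducing $\eta$, steepest descent for unit time takes every outside point with $U\le E_0+\eta$ strictly below $E_0$.

Suppose that $s<\eta$ and that a winding staircase has height below $E_0+s$. Its matrix segments have $U<E_0$. A maximal run of ionic segments that meets $V\times V'$ cannot leave it. Being unable to wind, this run begins and ends on matrix segments, and by convexity its chord has $U<E_0$. Replace all such runs by their chords and apply steepest descent. We obtain a winding path with $\max U<E_0$, which is impossible. Hence $E(s)\ge E_0+s$, and Eq.~(\ref{lip}) gives equality.

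Case (a) has the shape reported in Ref.~\cite{sunyer}, a plateau followed by a decline. The matrix first opens a doorway, at an energy well below the saddle, and the ion passes afterwards. The slowness of the matrix is felt only when the factor $\mu^{-1/2}$ has used up this margin of energy. Harmonic transition state theory misses the decline, since in case (a) its prefactor tends to a nonzero limit as $\mu\to\infty$.

To see the whole crossover, and to test the role of the frequencies, consider an ion that must pass two doorways opened by opposite displacements of one matrix coordinate:
\begin{equation}
U=\tfrac12kX^2+B\sin^2\kappa x-fX\sin^3\kappa x .
\label{model}
\end{equation}
All parameters are positive, and $\lambda=f^2/2k\le B/3$. The potential is made periodic in $X$ by modifying it at large $|X|$, where it is kept above $B$. For $0<X_0\le f/k$, let the ion cross the doorways $\kappa x=\pm\pi/2$ at $X=\pm X_0$, and let the matrix move while $\sin\kappa x=0$. Since $U$ increases with $|\sin\kappa x|$ for $|X|\le f/k$, this staircase has height
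\begin{equation}
\tfrac12kX_0^2+\max(B-fX_0,\,s).
\label{height}
\end{equation}
The path $X=0$ has height $B$.

No other path does better. Indeed, given a winding staircase of height $H<B$, let $X_0\in(0,f/k]$ be the smaller root of $\frac12kX_0^2+B-fX_0=H$. The two doorways must be crossed at $X\ge X_0$ and at $X\le-X_0$. Some matrix segment therefore contains a point with $X=X_0$, where $U\ge\frac12kX_0^2$. Thus $H$ is at least the expression~(\ref{height}). Minimizing over $X_0$ gives $s_c=B-2\lambda$ and
\begin{equation}
E(s)=\begin{cases}
B-\lambda,&s\le s_c,\\
B-\lambda+(s-s_c)^2/4\lambda,&s_c\le s\le B,\\
B,&s\ge B .
\end{cases}
\label{solution}
\end{equation}
In the middle range,
\[
D(\mu)\asymp D(1)\exp\left[-\frac{T}{16\lambda}\ln^2\frac{\mu}{\mu_c}\right].
\]
The mass exponent takes every value between $0$ and $-\frac12$, so both limits in Eq.~(\ref{lip}) are sharp.

In this model the ion vibrates in its cage at the angular frequency $\kappa\sqrt{2B}$, and the matrix at $\sqrt{k/\mu}$. The resonance criterion would put the threshold at $\mu_0=k/2B\kappa^2$. By changing $\kappa$ one can give $\mu_0$ any value, including $\mu_0\ll1$, while Eq.~(\ref{solution}) and $\mu_c$ stay the same. The overlap of the spectra therefore does not determine the threshold.

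These results suggest a direct test in sodium silicate. If the value $\mu\simeq30$ at 1900~K is identified with $\mu_c$, then $s_c\simeq0.28$~eV, and the threshold should move to about 900 at half that temperature. A threshold set by vibrational frequencies would move far less. These numbers are only indicative, because Eq.~(\ref{main}) is a low temperature law for a fixed box and its algebraic prefactors have not been computed. As for the channels, $\rho$ does not contain $\mu$, so the equilibrium sodium density and its structure factor are the same for all masses. In equilibrium, the fading of the channels in a run of fixed length can only be a kinetic effect.

In conclusion, the dependence of ionic diffusion on the mass of the matrix is governed at low temperature by a single function $E(s)$ of the energy landscape. This function connects the relaxed barrier to the frozen one, and it produces a threshold and fractional exponents without any resonance. The derivations of Eqs.~(\ref{main}) and~(\ref{newton}) use only $0<\epsilon_i\le1$, so they also hold when each species has its own mass factor, as in Ref.~\cite{wang}. For Newtonian dynamics we have established the law for the jumps, but not for the long time diffusion constant. A loss of resonance could still affect the latter if the ions had no other way to exchange energy, as may happen at very low ionic concentration.

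\begin{thebibliography}{99}
\bibitem{anderson} O. L. Anderson and D. A. Stuart, J. Am. Ceram. Soc. \textbf{37}, 573 (1954).
\bibitem{sunyer} E. Sunyer, P. Jund, and R. Jullien, J. Phys.: Condens. Matter \textbf{15}, L431 (2003); arXiv:cond-mat/0212058.
\bibitem{kunow} M. Kunow and A. Heuer, arXiv:cond-mat/0501589.
\bibitem{hinuma} Y. Hinuma, arXiv:2409.05353.
\bibitem{wang} X. Wang, A. L. Goodwin, and T. Famprikis, arXiv:2607.24133.
\bibitem{vineyard} G. H. Vineyard, J. Phys. Chem. Solids \textbf{3}, 121 (1957).
\bibitem{sumi} N. Agmon and J. J. Hopfield, J. Chem. Phys. \textbf{78}, 6947 (1983); H. Sumi and R. A. Marcus, J. Chem. Phys. \textbf{84}, 4894 (1986).
\bibitem{berez} A. M. Berezhkovskii, L. M. Berezhkovskii, and V. Yu. Zitserman, Chem. Phys. \textbf{130}, 55 (1989); see also M. M. K{\l}osek-Dygas \textit{et al.}, J. Chem. Phys. \textbf{90}, 1141 (1989).
\bibitem{hairer} M. Hairer and G. A. Pavliotis, J. Stat. Phys. \textbf{131}, 175 (2008).
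\bibitem{dms} J. Dolbeault, C. Mouhot, and C. Schmeiser, Trans. Am. Math. Soc. \textbf{367}, 3807 (2015).
\bibitem{talay} D. Talay, Markov Process. Relat. Fields \textbf{8}, 163 (2002); T. Leli\`evre and G. Stoltz, Acta Numer. \textbf{25}, 681 (2016). A rescaling of the coordinates puts Eq.~(\ref{motion}) in the standard form, with a mass matrix and a scalar friction. No quantitative estimate from these works is used.
\bibitem{landau} L. Landau and E. Teller, Phys. Z. Sowjetunion \textbf{10}, 34 (1936).
\bibitem{ahl} V. Ambegaokar, B. I. Halperin, and J. S. Langer, Phys. Rev. B \textbf{4}, 2612 (1971).
\bibitem{keck} J. C. Keck, Adv. Chem. Phys. \textbf{13}, 85 (1967).
\bibitem{zwan} G. van der Zwan and J. T. Hynes, J. Chem. Phys. \textbf{78}, 4174 (1983).
\bibitem{milnor} J. Milnor, \textit{Morse Theory} (Princeton University Press, 1963), \S3.
\end{thebibliography}

\end{document}
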